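\documentclass[a4paper,UKenglish]{lipics-v2016}

\usepackage{microtype,amsmath,amssymb}

\title{Segment and Polygonal Obstacle Representations of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Segment and Polygonal Obstacle Representations of Graphs}

\newcommand{\obs}{\operatorname{obs}}
\newcommand{\sides}{\operatorname{sides}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ot}{\widetilde{O}}

\begin{document}

\maketitle

\begin{abstract}
In an \emph{obstacle representation} of a graph, the vertices are points in the plane, and two of them are adjacent exactly when the segment between them misses every member of a given set of obstacles. If the obstacles may have many sides, then $O(n\log n)$ of them suffice for any $n$-vertex graph. If they must be line segments, or if we count the total number of their sides, then the known worst-case bounds are the lower bound $\Omega(n^2/\log n)$ of Mukkamala, Pach and P\'alv\"olgyi~\cite{MPP12} and the trivial upper bound $O(n^2)$.

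In this paper, we close this gap and determine the leading constants. Every $n$-vertex graph can be represented with $(1/4+o(1))n^2/\log_2 n$ disjoint segments, and hence with polygons having $(3/4+o(1))n^2/\log_2 n$ sides in total. For almost every graph, neither constant can be lowered. We obtain the corresponding constants for every fixed edge density, and we find the exponential growth rate of the number of graphs that can be represented with $\Theta(n^2/\log n)$ sides.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
An obstacle representation of a simple graph $G$ places the vertices of $G$ at distinct points of the plane, together with some \emph{obstacles}, so that the edges of $G$ are exactly the pairs of vertices whose connecting segment avoids all obstacles. Such a representation always exists: put the vertices in general position and cross each non-edge by a very short segment that touches nothing else.

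Alpert, Koch and Laison~\cite{AKL10} introduced the \emph{obstacle number} $\obs(G)$, the least number of polygonal obstacles in a representation of $G$. This parameter charges the same price for a triangle and for a polygon with thousands of sides, so it says little about the size of the resulting scene.

\subparagraph{Segments and sides.} Two other parameters do measure this size. The \emph{segment obstacle number} $\obs_s(G)$ is the least number of obstacles in a representation of $G$ whose obstacles are line segments~\cite{AKL10,MPP12}. We write $\sides(G)$ for the least total number of sides in a representation of $G$ by polygons. The construction above shows that both are $O(n^2)$ for an $n$-vertex graph. Mukkamala, Pach and P\'alv\"olgyi~\cite{MPP12} proved that at most $2^{O(n\log n+s\log s)}$ graphs on $n$ vertices satisfy $\sides(G)\le s$. They deduced that both parameters are $\Omega(n^2/\log n)$ for some graphs.

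This leaves the question of whether the counting bound or the trivial bound is the truth. For the counting bound to be tight on a random graph, a typical obstacle must cross $\Omega(\log n)$ non-edges and no edge at all, and such lucky obstacles must be combined with very little waste. We show that this can be arranged, and not only for random graphs.

\subparagraph{Related work.} Most earlier work concerns $\obs(G)$. Its maximum over $n$-vertex graphs was shown to be $\Omega(n/\log^2n)$ by Mukkamala et al.~\cite{MPS10}, and this was improved in~\cite{MPP12,DM15} and then to $\Omega(n/\log\log n)$ by Balko et al.~\cite{BCG24}. Balko, Cibulka and Valtr~\cite{BCV18} proved that $O(n\log n)$ convex obstacles always suffice. Their obstacles take a corner from each non-edge that they block, so the total number of sides remains quadratic. For restricted obstacles on special classes of graphs, see Fulek et al.~\cite{FSS13} on convex obstacles and Di Giacomo et al.~\cite{DHKL26} on unit disks. We know of no earlier $o(n^2)$ upper bound for $\obs_s(G)$ or $\sides(G)$, and of no improvement on the lower bounds of~\cite{MPP12} for them.

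Our proofs use several known techniques. The lower bound refines the encoding arguments of~\cite{MPP12,DM15} by means of random sampling~\cite{Clarkson87,HW87} and the many-faces theorem of Aronov et al.~\cite{AEGS92}. The upper bound draws bipartite graphs between two vertical lines, as in~\cite{BCV18}, but at random heights. It then selects obstacles by a version of R\"odl's nibble~\cite{Rodl85}. Nibbles with sets of growing size appear in~\cite{ABKV03,FGKMT18}. As in~\cite{FGKMT18}, we maintain approximate independence from round to round, and we use the equalizing coin flips familiar from graph colouring~\cite{MR02}.

\subparagraph{Our results.} Logarithms are to base 2, and $H(p)=-p\log p-(1-p)\log(1-p)$ is the binary entropy function. We establish the following.
\begin{itemize}
\item At most $2^{(2/3)s\log n+o(n^2)}$ graphs on $n$ labelled vertices satisfy $\sides(G)\le s$. The exponent is asymptotically tight for $s=\sigma n^2/\log n$ and any fixed $0<\sigma\le3/4$.
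\item Every $n$-vertex graph of edge density $p$ has an obstacle representation with at most $(H(p)/4+o(1))n^2/\log n$ pairwise disjoint vertical segments.
\item For fixed $0<p<1$, the random graph $G_{n,p}$ has, with probability tending to 1, segment obstacle number $(H(p)/4+o(1))n^2/\log n$, and it needs $(3H(p)/4+o(1))n^2/\log n$ sides.
\item The maximum of $\obs_s(G)$ over $n$-vertex graphs is $(1/4+o(1))n^2/\log n$, and the maximum of $\sides(G)$ is $(3/4+o(1))n^2/\log n$.
\end{itemize}

\subparagraph{Organization.} Section~\ref{sec:prelim} fixes terminology and states the two results that we use without proof. Section~\ref{sec:polygons} counts the graphs that have representations with few sides, and Section~\ref{sec:segments} constructs representations with few segments. Section~\ref{sec:tight} puts the two together, and Section~\ref{sec:conclusion} lists some questions that remain.

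\section{Notation and Preliminaries}
\label{sec:prelim}
A \emph{pair} is a set of two vertices, so each pair is either an edge or a non-edge. Once the vertices are placed in the plane, we identify a pair with the segment joining its ends. The \emph{density} of an $n$-vertex graph $G$ is $|E(G)|/\binom n2$. The function $H$ is continuous and concave on $[0,1]$, and $H(p)=H(1-p)\le 1$.

\begin{definition}
An \emph{obstacle representation} of $G$ consists of a one-to-one mapping of $V(G)$ into $\R^2$ and a finite set of obstacles, each a closed segment or a closed simple polygon, such that (i) no obstacle contains a vertex, (ii) no three of the vertices and obstacle corners are collinear, and (iii) a pair is an edge of $G$ if and only if it meets no obstacle.
\end{definition}

In a representation, each edge is at positive distance from the obstacles, and each non-edge properly crosses a side of some obstacle. A representation therefore survives small perturbations. We allow obstacles to overlap, but the ones that we construct are disjoint, so our results hold under either convention. Thickening each segment to a thin triangle gives
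\begin{equation}
\label{eq:triangles}
\sides(G)\le 3\obs_s(G).
\end{equation}
Hence it is enough to bound $\sides(G)$ from below and $\obs_s(G)$ from above.

\subparagraph{Sign patterns and many faces.} The following two results are needed in Section~\ref{sec:polygons}. The first goes back to Warren~\cite{Warren68}.

\begin{lemma}[{See~\cite[Theorem~6.2.1]{Matousek02}}]
\label{lem:warren}
Let $k\ge\nu\ge2$. Any $k$ real polynomials of degree at most $d$ in $\nu$ variables attain at most $(50dk/\nu)^\nu$ sign patterns on $\R^\nu$.
\end{lemma}

\begin{lemma}[Aronov et al.~\cite{AEGS92}]
\label{lem:faces}
In an arrangement of $r$ line segments in the plane, any $f$ faces are bounded by $O(f^{2/3}r^{2/3}+r\alpha(r)+r\log f)$ edges in total, where $\alpha$ is the inverse Ackermann function.
\end{lemma}

\section{Polygonal Representations}
\label{sec:polygons}
This section shows that each side of an obstacle carries only about $\frac23\log n$ bits of information about the graph. The idea is to spend $o(n^2)$ bits on a small sample of edges, which confines the obstacles to convex regions. A region of complexity $F$ offers about $F$ positions for a corner, and there are at most about $n^4/F^3$ such regions. So there are only about $n^4$ essentially different triangles. We choose an unordered set of nearly $n^2$ of them, which costs $2\log n$ bits for each. Large regions are cut at $F\approx n^{2/3}$, so that polygons with more sides do no better.

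Let $n$ be large, and fix a graph $G$ on $n$ labelled vertices together with a representation by polygons having at most $s$ sides in total.

\subparagraph{Types.} Consider the $\binom n2$ lines spanned by the pairs. An \emph{event} is a vertex or the intersection point of the lines spanned by two disjoint pairs. After a perturbation and a rotation, we may assume that no two of the lines are parallel, no three meet outside the vertices, and the events have distinct $x$-coordinates. We may also assume that no vertical line through an event contains a corner of an obstacle or a crossing between a side and a pair. Enclose all events and obstacles in an axis-parallel box, tall enough that every line crosses its left and right sides.

The \emph{type} of the drawing consists of the left-to-right order of the events and the order of the lines by slope; this is a variant of the super-order type of Dujmovi\'c and Morin~\cite{DM15}. It is determined by the signs of $O(n^8)$ polynomials of bounded degree in the $2n$ coordinates of the vertices. By Lemma~\ref{lem:warren}, there are $2^{O(n\log n)}$ types.

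The type determines the bottom-to-top order of the lines in each vertical slab between consecutive events. The lines cut each slab of the box into pieces. Up to boundaries, each trapezoid, region and atom defined below is a union of such pieces. Hence these sets can be named in terms of the type, and the type tells us which pairs meet them and how they lie with respect to each line.

\subparagraph{Cells and regions.} A \emph{trapezoid} is an open set bounded above and below by pairs or by the box, and on the left and right by vertical lines through events or by the box. It may degenerate to a triangle. There are at most $n^{12}$ trapezoids. Put
\[
t=\log^4n,\qquad \tau=\log^6n,\qquad F_0=\lceil n^{2/3}\log^5n\rceil,\qquad \Lambda=F_0\tau^2.
\]
Sample each edge of $G$ independently with probability $1/\log^2n$. With probability at least $1/2$, the sample has at most $n^2/\log^2n$ edges. A trapezoid met by more than $t$ edges is missed by the sample with probability at most $\exp(-\log^2n)$. So we can fix a set $R$ of at most $n^2/\log^2n$ edges such that every trapezoid disjoint from $R$ is met by at most $t$ edges of $G$.

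Through each vertex draw a vertical \emph{wall}, extending up and down until it hits an edge of $R$ or the box. The walls and $R$ divide the box into open \emph{cells}. No cell has a reflex angle, so the cells are convex. The vertical lines through the corners of a cell slice it into a left-to-right sequence of trapezoids, and the \emph{size} of the cell is their number. From now on, we consider only these trapezoids.

\begin{lemma}
\label{lem:large}
For every $F\ge1$, the cells of size at least $F$ have total size $O(n^4/F^2+n^2\log n)$.
\end{lemma}
\begin{proof}
Suppose that there are $f$ such cells, of total size $I$, so that $f\le I/F$. They are faces in an arrangement of at most $n^2$ segments, and the size of a cell is at most its number of sides. Lemma~\ref{lem:faces} gives $I=O((I/F)^{2/3}n^{4/3}+n^2\log n)$. If the first term dominates, then $I=O(n^4/F^2)$.
\end{proof}

In each cell of size greater than $F_0$, insert a further vertical wall after every $F_0$ trapezoids, counting from the left. The resulting open convex sets, including the uncut cells, are the \emph{regions}. Each has size at most $F_0$. By Lemma~\ref{lem:large}, there are $O(n^2/\log^{15}n)$ walls in all. No region contains a vertex, so a pair that meets a region crosses it completely.

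\subparagraph{Atoms and lists.} Initially, call every pair outside $R$ \emph{hidden}. While some trapezoid is met by more than $\tau$ hidden pairs, record this trapezoid and the at most $t$ edges that meet it. This tells us which of the pairs meeting it are edges, and these pairs are no longer hidden. There are at most $n^2/\tau$ steps, each described by $O(t\log n)$ bits. Thus the type, the set $R$ and this record take $O(n^2/\log n)$ bits together. We call them the \emph{outline}.

The pairs that remain hidden cut each trapezoid into at most $\tau^2$ open \emph{atoms}. A \emph{border atom} is an atom of a trapezoid that shares a boundary segment with a wall. Each wall has at most four such trapezoids, so the number of border atoms is
\[
b=O(\tau^2n^2/\log^{15}n)=O(n^2/\log^3n).
\]
A \emph{list} is a sequence of at least three atoms, not necessarily distinct, from one region. It \emph{blocks} a hidden pair $e$ if $e$ meets that region and the line of $e$ separates two atoms of the list. The outline determines all of these notions.

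\begin{lemma}
\label{lem:fewlists}
For every $k\ge3$, there are at most $n^2\Lambda^k$ lists of length $k$.
\end{lemma}
\begin{proof}
Write $|\rho|$ for the size of a region $\rho$. The regions within a cell of size $F$ contribute at most $F\min\{F,F_0\}^2$ to $\sum_\rho|\rho|^3$. Grouping cells by powers of two and using Lemma~\ref{lem:large}, we get
\[
\sum_\rho|\rho|^3\le\sum_{j\ge0:\,2^j\le F_0}4^{j+1}\cdot O(n^4/4^j+n^2\log n)=O(n^4\log n).
\]
The number of lists of length $k$ is therefore at most
\[
\sum_\rho(|\rho|\tau^2)^k\le\Lambda^kF_0^{-3}\sum_\rho|\rho|^3\le n^2\Lambda^k.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:lists}
There is a set of lists, of total length at most $s+3b$, such that a hidden pair is a non-edge if and only if one of these lists blocks it.
\end{lemma}
\begin{proof}
The hidden pairs that are edges of $G$ cut the regions into convex \emph{parts}, and each atom lies in one part. For each part $Q$, write down the atom of every obstacle corner in $Q$, with repetitions, followed by all border atoms in $Q$. Discard the empty sequences.

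The boundary of an obstacle meets neither an edge of $G$ nor the box. It can thus leave $Q$ only through a wall, and in that case $Q$ contains a border atom. Hence a non-empty sequence with no border atom records all corners of some polygon, and has length at least three. Pad the shorter sequences to length three by repeating an entry. There are at most $b$ of these, so we obtain lists of total length at most $s+3b$.

No hidden edge is blocked, since the atoms of each list lie in one part. Now let $e$ be a hidden non-edge. It crosses a side $\gamma$ of an obstacle at a point of some region $\rho$. The segment $\gamma\cap\rho$ meets no edge, so it lies in one part $Q$. Its two ends are on opposite sides of the line of $e$, and each end is a corner or a point of a wall. In the first case, the atom of that corner is on the list of $Q$. In the second case, $\gamma$ passes through a border atom of $Q$ immediately before reaching the wall. So the list of $Q$ has atoms on both sides of $e$, and it blocks $e$.
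\end{proof}

\begin{theorem}
\label{thm:count}
For every $s\ge0$, the number of graphs $G$ on $n$ labelled vertices with $\sides(G)\le s$ is at most
\[
2^{\frac23s\log n+O(n^2\log\log n/\log n)}.
\]
\end{theorem}
\begin{proof}
We may assume $s\le n^2/\log n$, as otherwise the bound exceeds $2^{\binom n2}$. By Lemma~\ref{lem:lists}, the graph is determined by its outline and a set of lists of total length at most $s+3b$. There are $2^{O(n^2/\log n)}$ outlines. Fix one, and put $z=1/(\Lambda\log n)$. Give a set of lists of total length $k$ the weight $z^k$. By Lemma~\ref{lem:fewlists}, all sets of lists together have weight at most
\[
\prod_{k\ge3}(1+z^k)^{n^2\Lambda^k}\le\exp\Big(n^2\sum_{k\ge3}\log^{-k}n\Big)\le\exp(2n^2/\log^3n).
\]
So at most $(\Lambda\log n)^{s+3b}\exp(2n^2/\log^3n)$ sets have total length at most $s+3b$. The theorem follows because $\log(\Lambda\log n)=\frac23\log n+O(\log\log n)$ and $b=O(n^2/\log^3n)$.
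\end{proof}

\section{Segment Representations}
\label{sec:segments}
We now turn to constructions. Most of the work concerns the pairs between two sets of $m$ vertices, drawn on two vertical lines at random heights. Each pair then lies on nearly $m^2$ almost disjoint short vertical segments. Among so many we can expect to find an event of probability about $m^{-2}$, such as a run of $2\log m$ non-edges in a graph of density $1/2$. We choose such segments in many small rounds. A new segment is allowed to pass over non-edges that are already blocked, and this freedom is what leads to the entropy function.

Let $A$ and $B$ be disjoint sets of $m$ vertices. Give each vertex $v$ an independent uniform \emph{height} $y(v)\in[0,1]$. Place $u\in A$ at $(0,y(u))$ and $v\in B$ at $(1,y(v))$. In Sections~\ref{sec:blocks} and~\ref{sec:bipartite}, a pair always has one end in $A$ and one in $B$. A \emph{barrier} for a set $N$ of pairs is a finite set of vertical segments in the strip $0<x<1$, with no endpoint on any pair, whose union meets the pairs of $N$ and no others.

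Fix $0<\eps<1/10$, let $m$ be large in terms of $\eps$, and put
\[
\ell=\log m,\qquad D=\lceil m^{2-\eps}\rceil,\qquad \delta=m^{-\eps/2}.
\]
In these two subsections, implied constants may depend on $\eps$, and $\Ot(\cdot)$ also hides a fixed power of $\ell$.

\subsection{Blocks}
\label{sec:blocks}
We begin by setting aside a supply of possible obstacles, without looking at the graph.

\begin{lemma}
\label{lem:blocks}
Let $L_1,\ldots,L_k$ be integers between $2$ and $\ell^4$, where $k\le\ell^3$. There are random families $\B_1,\ldots,\B_k$ of sets of pairs, called \emph{blocks}, with the following properties. The families depend on the $2m$ points and on independent random choices, but not on which vertex of $A$ or $B$ occupies which point.
\begin{itemize}
\item[\textbf{B1.}] Each block of $\B_i$ is a matching of $L_i$ pairs and has a barrier consisting of one segment.
\item[\textbf{B2.}] If two blocks, from the same family or from different families, contain a common pair $e$, then they have at most one common vertex besides the ends of $e$.
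\item[\textbf{B3.}] The number $d_i(e)$ of blocks of $\B_i$ containing $e$ is at most $D$, and $\E\sum_e(D-d_i(e))\le Dm^2/\ell^6$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $i$, choose $D$ independent uniform values $x\in[1/3,2/3]$, which we call \emph{scan lines}. The pair $e=uv$, with $u\in A$, has height $h_x(e)=(1-x)y(u)+xy(v)$ on the scan line $x$. Almost surely these heights are distinct. On each scan line chosen for $i$, sort the pairs by height and cut this order into runs of $L_i$ pairs, ignoring the fewer than $L_i$ pairs left over. Each run has a barrier consisting of one segment.

Put $w=\ell^{11}/m^2$, and let $M_x(e)$ be the set of pairs $f\ne e$ with $|h_x(f)-h_x(e)|\le w$. Say that $e$ is \emph{bad} on $x$ if
\begin{enumerate}
\item $M_x(e)\cup\{e\}$ is not a matching, or
\item for some other scan line $x'$, chosen for any family, both $M_x(e)\cup\{e\}$ and $M_{x'}(e)\cup\{e\}$ are matchings, and $M_x(e)$ and $M_{x'}(e)$ have at least two common vertices.
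\end{enumerate}
Delete each run whose heights span more than $w$, and each run containing a pair that is bad on its scan line. The remaining runs are the blocks. A block on $x$ that contains $e$ is a subset of $M_x(e)\cup\{e\}$, and runs on one scan line are disjoint. This gives B1, B2 and $d_i(e)\le D$.

We bound the probability that $e$ is bad on $x$. Suppose that $f$ has an end $z$ that is not an end of $e$. Given the scan lines and all heights but $y(z)$, the condition $f\in M_x(e)$ confines $y(z)$ to an interval of length at most $6w$. Now take a forest of $j$ pairs avoiding the ends of $e$, with a scan line prescribed for each pair. Order the pairs so that each has an end not used earlier. Exposing heights in this order shows that all $j$ pairs lie within $w$ of $e$, on their prescribed lines, with probability at most $(6w)^j$.

In the first case of badness, either a pair of $M_x(e)$ shares an end with $e$, or two pairs of $M_x(e)$ form a path avoiding the ends of $e$. This has probability $O(mw+m^3w^2)=\Ot(1/m)$.

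In the second case, consider one other scan line $x'$. The union of two matchings consists of common pairs, alternating paths and alternating cycles. So $M_x(e)\cup M_{x'}(e)$ contains an alternating path of three pairs, two vertex-disjoint alternating paths of two pairs, or a common pair. The first two possibilities have probability $O(m^4w^3+m^6w^4)=\Ot(m^{-2})$.

For a common pair $u'v'$, the vector $(y(u')-y(u),\,y(v')-y(v))$ is sent into $[-w,w]^2$ by the matrix with rows $(1-x,x)$ and $(1-x',x')$. This matrix has determinant $x'-x$, so the probability is at most $\min\{6w,4w^2/|x'-x|\}$. Its average over $x'$ is $O(w^2\log(1/w))$. Summing over the choices of $u'v'$ again gives $\Ot(m^{-2})$.

There are at most $\ell^3D$ scan lines, so $e$ is bad on $x$ with probability $\Ot(m^{-\eps})$. Each bad pair causes the loss of at most $\ell^4$ pairs on its scan line. Also, at most $1/w$ runs on a scan line span more than $w$. Therefore, the expected number of pairs that are in no block of a given scan line is at most
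\[
\ell^4+\ell^4/w+\Ot(m^{2-\eps})\le m^2/\ell^6.
\]
This proves B3.
\end{proof}

\subsection{Bipartite Graphs}
\label{sec:bipartite}
Fix a set $N$ of $pm^2$ pairs of vertices; these are the non-edges. We construct a barrier for $N$ in rounds $0,\ldots,K-1$. At the start of round $i$, let $U_i\subseteq N$ be the set of pairs that are not yet covered, and let $C_i=N\setminus U_i$. Their intended densities are
\[
q_i=p\exp(-\lambda i)\quad\text{and}\quad c_i=p-q_i,\qquad\text{where }\lambda=\ell^{-2}.
\]
Let $K\ge0$ be the least integer with $q_K\le\ell^{-2}$, so $K\le\ell^3$. For $1\le i<K$, we have $q_i>\ell^{-2}$ and $c_i\ge\ell^{-4}/2$.

\subparagraph{Parameters.} The function $\psi(q)=\log\frac{1-p+q}{q}$ is non-negative and non-increasing for $q>0$, and direct integration gives
\begin{equation}
\label{eq:entropy}
\int_0^p\psi(q)\,dq=H(p).
\end{equation}
For $1\le i<K$, define
\[
a_i=\left\lfloor\frac{(2-3\eps)\ell}{\psi(q_i)+\eps}\right\rfloor,\quad
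L_i=\left\lfloor\frac{a_i}{1-c_i}\right\rfloor,\quad
g_i=\binom{L_i-1}{a_i-1}q_i^{a_i-1}c_i^{L_i-a_i},\quad
\beta_i=\frac{\lambda}{Dg_i}.
\]
We omit the subscript when the round is clear. Since $0\le\psi(q)\le2\log\ell$ and $1-c\ge q$, we have $a=\Omega(\ell/\log\ell)$, $a=O(\ell)$ and $a\le L\le\ell^4$.

The inequalities $L(1-c)\le a<(L+1)(1-c)$ show that $a$ is a most likely value of a binomial$(L,1-c)$ variable. That value has probability at least $1/(L+1)$. As $q/(1-c)=2^{-\psi(q)}$, we obtain
\[
g=\frac{a}{Lq}\cdot2^{-a\psi(q)}\cdot\binom La(1-c)^ac^{L-a}\ge\frac{m^{-2+3\eps}}{L(L+1)},
\]
and hence
\begin{equation}
\label{eq:beta}
\beta\le\lambda m^{-\eps}.
\end{equation}
Take the families $\B_1,\ldots,\B_{K-1}$ given by Lemma~\ref{lem:blocks} for these lengths, and let $\B_0=\emptyset$.

\subparagraph{The rounds.} To choose something \emph{with rate $r$} means to choose it with probability $1-\exp(-r)$, which is at most $r$. A block of $\B_i$ is \emph{useful} if exactly $a_i$ of its pairs are in $U_i$ and all the others are in $C_i$. For $e\in U_i$, let $X(e)$ be $\beta_i$ times the number of useful blocks containing $e$. Give each useful block $S$ the rate
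\[
r(S)=\beta_i\min\Big\{1,\ \min_{e\in S\cap U_i}\frac{\lambda}{X(e)}\Big\}.
\]
The total rate $Y(e)$ of the useful blocks containing $e\in U_i$ is then at most $\lambda$. In round $0$, we have $Y(e)=0$.

In round $i$, choose each useful block $S$ with rate $r(S)$, and choose each pair $e\in U_i$ on its own with rate $\lambda-Y(e)$. All choices are independent. A pair becomes covered if it is chosen or lies in a chosen block. After the last round, choose each pair of $U_K$ on its own.

Every chosen block or single pair is a subset of $N$ with a barrier of one segment, so these segments form a barrier for $N$. Whatever happened before, each pair of $U_i$ survives round $i$ with probability exactly $\exp(-\lambda)$. In particular, $\E|U_i|=q_im^2$.

In the next two lemmas, we condition on the $2m$ points and on the families of blocks, and we regard pairs as pairs of points. The vertices of $A$ and of $B$ are then assigned to their points by two independent uniform bijections.

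\begin{lemma}
\label{lem:independent}
Let $0\le i<K$. Let $T$ be a matching of at most $2\ell^4$ pairs, such that each block of $\B_0,\ldots,\B_{i-1}$ contains at most two pairs of $T$. For every partition of $T$ into $T_U$ and $T_C$,
\[
\Pr\{T_U\subseteq U_i\text{ and }T_C\subseteq C_i\}=(1\pm\delta)\,q_i^{|T_U|}c_i^{|T_C|}.
\]
\end{lemma}
\begin{proof}
We show that the relative error is $\Ot(1/m)$ for $i=0$, and that each round multiplies the estimate by $1\pm\Ot(m^{-\eps})$. This suffices because $K\le\ell^3$.

For $i=0$, both sides vanish unless $T_C=\emptyset$. Expose the vertices at the ends of the pairs of $T$, one pair at a time. Each new pair is uniform among the pairs that avoid the vertices already exposed. It thus lies in $N$ with probability $p\pm O(|T|/m)$. Since $p>\ell^{-2}$, we get $\Pr\{T\subseteq N\}=(1\pm\Ot(1/m))p^{|T|}$.

Now condition on everything before some round $j<i$. Let $Z=T\cap U_j$ and $J\subseteq Z$, and put $\mu=1-\exp(-\lambda)$. Let $P$ be the probability that the pairs of $Z$ covered in round $j$ are exactly those of $J$. We compare $P$ with $P_0=\mu^{|J|}\exp(-\lambda|Z\setminus J|)$.

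Call a useful block \emph{shared} if it contains two pairs of $Z$. By B2, two pairs lie together in at most one block. So by~\eqref{eq:beta}, the total rate $\theta$ of the shared blocks is at most $|T|^2m^{-\eps}$. Apart from the shared blocks, the pairs of $Z$ are covered independently, each with a rate between $\lambda-\theta$ and $\lambda$. Considering only the case in which no shared block is chosen, and using the concavity of $1-\exp(-r)$, we find
\[
P\ge\exp(-\theta)(1-\theta/\lambda)^{|T|}P_0.
\]
For an upper bound, sum over the set $\mathcal S$ of shared blocks that are chosen. They cover at most $2|\mathcal S|$ pairs of $J$, so
\[
P\le\sum_{\mathcal S}\Big(\prod_{S\in\mathcal S}r(S)\Big)\mu^{|J|-2|\mathcal S|}\exp\big(-(\lambda-\theta)|Z\setminus J|\big)\le\exp\big(\theta/\mu^2+\theta|T|\big)P_0.
\]
Thus $P=(1\pm\Ot(m^{-\eps}))P_0$.

Finally, sum over the set $J\subseteq T_C$ of pairs that become covered in round $j$. The main terms add up to
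\[
\sum_{J\subseteq T_C}q_j^{|T_U|+|J|}c_j^{|T_C|-|J|}\mu^{|J|}\exp(-\lambda|T_U|)=q_{j+1}^{|T_U|}(c_j+\mu q_j)^{|T_C|},
\]
and $c_j+\mu q_j=c_{j+1}$. This completes the induction.
\end{proof}

\begin{lemma}
\label{lem:variance}
For $1\le i<K$ and every pair $e$,
\[
\E\big[\mathbf 1_{e\in U_i}(X(e)-\lambda)^2\big]\le\lambda^2q_i\big(2(1-d_i(e)/D)+O(\delta)\big).
\]
\end{lemma}
\begin{proof}
By B2, a block from an earlier round has at most one pair in common with each block of $\B_i$. So Lemma~\ref{lem:independent} applies to every matching contained in the union of two blocks of $\B_i$. It also gives $\Pr\{e\in U_i\}=(1\pm\delta)q$.

For a block $S\in\B_i$ containing $e$, let $\mathcal E_S$ be the event that $e\in U_i$ and $S$ is useful. Then $\Pr\{\mathcal E_S\}=(1\pm\delta)qg$, and hence
\[
\E[\mathbf 1_{e\in U_i}X(e)]\ge(1-\delta)\lambda q\,d_i(e)/D.
\]
The second moment $\E[\mathbf 1_{e\in U_i}X(e)^2]$ equals $\beta^2\sum_{S,S'}\Pr\{\mathcal E_S\cap\mathcal E_{S'}\}$, summed over the blocks $S,S'\in\B_i$ that contain $e$. By B2, the terms are of three kinds.
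\begin{enumerate}
\item $S=S'$. These contribute at most $(1+\delta)\beta^2Dqg=O(\delta\lambda^2q)$, by~\eqref{eq:beta}.
\item $S$ and $S'$ have only the ends of $e$ in common. Their union is a matching, so the probability is at most $(1+\delta)qg^2$. These terms contribute at most $(1+\delta)\lambda^2q$.
\item $S$ and $S'$ have exactly one further common vertex $z$. Let $f$ be the pair of $S'$ at $z$. Then $f\notin S$, and $(S\cup S')\setminus\{f\}$ is a matching. Drop the requirement on $f$ and apply Lemma~\ref{lem:independent}. Each admissible pattern loses one factor $q$ or $c$, so the probability is at most $(1+\delta)qg^2/\min\{q,c\}$. For given $z$, the blocks containing $e$ and $z$ match $z$ to different vertices by B2, so there are at most $m$ of them. Thus each $S$ has at most $2Lm$ partners $S'$ of this kind, and these terms contribute $\Ot(m/D)\lambda^2q=O(\delta\lambda^2q)$.
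\end{enumerate}
The second moment is therefore at most $(1+O(\delta))\lambda^2q$. Expanding the square proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:barrier}
Let $N$ be any set of $pm^2$ pairs between $A$ and $B$. For independent uniform heights, the expected size of a smallest barrier for $N$ is at most $(H(p)+o(1))m^2/(2\log m)$, where the $o(1)$ term does not depend on $N$.
\end{lemma}
\begin{proof}
We bound the expected number of choices made above. Round $0$ and the final step each make at most $m^2/\ell^2$ choices in expectation. Consider a round $1\le i<K$, and write $U=U_i$.

Each useful block has $a$ pairs in $U$, so $\sum_Sr(S)=\sum_{e\in U}Y(e)/a\le\lambda|U|/a$. The expected number of chosen blocks is thus at most $\lambda qm^2/a$.

To count the single pairs, put $W=\sum_{e\in U}|X(e)-\lambda|$. Sum Lemma~\ref{lem:variance} over $e$, remove the conditioning, and use B3 and the Cauchy--Schwarz inequality. This gives
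\[
\E W\le(qm^2)^{1/2}\big(\lambda^2qm^2(2\ell^{-6}+O(\delta))\big)^{1/2}\le2\lambda qm^2/\ell^3.
\]
Summing over the useful blocks, the definition of $r(S)$ yields
\[
\sum_S(\beta-r(S))\le\sum_S\beta\sum_{e\in S\cap U}\max\Big\{0,1-\frac{\lambda}{X(e)}\Big\}=\sum_{e\in U}\max\{0,X(e)-\lambda\}\le W.
\]
Hence $\sum_{e\in U}(X(e)-Y(e))\le aW$, and so $\sum_{e\in U}(\lambda-Y(e))\le(a+1)W$. As $a=O(\ell)$, the expected number of single pairs chosen in this round is $O(\lambda qm^2/\ell^2)$.

We have $\lambda q_i\le\exp(\lambda)(q_i-q_{i+1})$, and $a_i$ tends to infinity uniformly in $i$ and $p$. The expected total number of choices is therefore at most
\[
(1+o(1))\frac{m^2}{(2-3\eps)\ell}\sum_{i=1}^{K-1}(q_i-q_{i+1})(\psi(q_i)+\eps)+O(m^2/\ell^2).
\]
Since $\psi$ is non-negative and non-increasing, \eqref{eq:entropy} bounds the sum by $H(p)+\eps$. None of the error terms depends on $N$, and $\eps>0$ can be taken arbitrarily small.
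\end{proof}

\subsection{General Graphs}
It remains to combine the bipartite drawings. We squeeze groups of vertices into tiny clusters along a parabola, so that each barrier sees only the pairs for which it was built.

\begin{theorem}
\label{thm:upper}
Every $n$-vertex graph $G$ of density $p$ has an obstacle representation with at most
\[
\Big(\frac{H(p)}4+o(1)\Big)\frac{n^2}{\log n}
\]
pairwise disjoint vertical segments, where the $o(1)$ term depends only on $n$.
\end{theorem}
\begin{proof}
Let $m=\lfloor n/\log^2n\rfloor$. Add fewer than $m$ isolated vertices, to be removed at the end, and divide the vertices into groups $V_1,\ldots,V_k$ of size $m$. Give the vertices independent uniform heights. For $i<j$, let $N_{ij}$ be the set of non-edges between $V_i$ and $V_j$, and put $p_{ij}=|N_{ij}|/m^2$. The average of the $p_{ij}$ is $1-p+o(1)$.

Apply Lemma~\ref{lem:barrier} with $A=V_i$ and $B=V_j$, for all $i<j$. By linearity of expectation and the concavity of $H$, we can fix distinct heights for which the sets $N_{ij}$ have barriers of total size at most
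\[
\sum_{i<j}(H(p_{ij})+o(1))\frac{m^2}{2\log m}\le\Big(\frac{H(p)}4+o(1)\Big)\frac{n^2}{\log n}.
\]

For a small $\zeta>0$, place $v\in V_i$ at $(i,\,i^2+\zeta y(v))$. The affine map
\[
(x,y)\mapsto\big(i+x(j-i),\ i^2+x(j^2-i^2)+\zeta y\big)
\]
takes the bipartite drawing of $V_i$ and $V_j$ to their new positions, and it keeps vertical segments vertical. Use it to transfer the barrier for $N_{ij}$.

As $\zeta\to0$, each segment of this barrier shrinks to an interior point of the chord from $(i,i^2)$ to $(j,j^2)$. A barrier remains a barrier when its segments are shifted slightly sideways. So we may assume that each of these points lies on only one chord, and that they all have different $x$-coordinates. Every pair that does not join $V_i$ to $V_j$ converges to another chord or to a point of the parabola. For small $\zeta$, the segments are therefore disjoint, and they meet exactly the non-edges between different groups.

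Perturb the vertices into general position. Then block each non-edge inside a group by its own very short vertical segment, which meets no other pair or obstacle. This adds $O(nm)=o(n^2/\log n)$ segments. A final perturbation, keeping the segments vertical, puts their endpoints in general position too.
\end{proof}

\section{Tight Bounds}
\label{sec:tight}
The bounds of the previous two sections match. We first state this for the random graph $G_{n,p}$, in which each pair is an edge independently with probability $p$.

\begin{theorem}
\label{thm:random}
For fixed $0<p<1$, with probability tending to $1$,
\[
\obs_s(G_{n,p})=\Big(\frac{H(p)}4+o(1)\Big)\frac{n^2}{\log n}
\quad\text{and}\quad
\sides(G_{n,p})=\Big(\frac{3H(p)}4+o(1)\Big)\frac{n^2}{\log n}.
\]
\end{theorem}
\begin{proof}
With probability tending to 1, the density is $p+o(1)$. Both upper bounds then follow from Theorem~\ref{thm:upper} and~\eqref{eq:triangles}.

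Each graph of density $p+o(1)$ occurs with probability $2^{-(H(p)+o(1))n^2/2}$. For fixed $0<\eta<H(p)$, Theorem~\ref{thm:count} shows that at most $2^{(H(p)-\eta+o(1))n^2/2}$ graphs can be represented with at most $\frac34(H(p)-\eta)n^2/\log n$ sides. The probability that $G_{n,p}$ is one of them tends to 0. This is the lower bound for $\sides$, and~\eqref{eq:triangles} transfers it to $\obs_s$.
\end{proof}

\begin{corollary}
\label{cor:max}
Over all $n$-vertex graphs $G$,
\[
\max_G\,\obs_s(G)=\Big(\frac14+o(1)\Big)\frac{n^2}{\log n}
\quad\text{and}\quad
\max_G\,\sides(G)=\Big(\frac34+o(1)\Big)\frac{n^2}{\log n}.
\]
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:upper} and~\eqref{eq:triangles} with $H(p)\le1$, and Theorem~\ref{thm:random} with $p=1/2$.
\end{proof}

If segments are admitted as polygons with two sides, as in~\cite{MPP12}, then the second constant becomes $1/2$. Indeed, Theorem~\ref{thm:upper} gives the upper bound, and replacing segments by triangles multiplies the number of sides by at most $3/2$. Our last result says that the exponent in Theorem~\ref{thm:count} is correct.

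\begin{corollary}
For fixed $0<\sigma\le3/4$, the number of graphs $G$ on $n$ labelled vertices with $\sides(G)\le\sigma n^2/\log n$ is $2^{(2\sigma/3+o(1))n^2}$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:count}. For the lower bound, fix $p$ with $\frac34H(p)<\sigma$. By Theorem~\ref{thm:upper} and~\eqref{eq:triangles}, all graphs with $\lfloor p\binom n2\rfloor$ edges qualify when $n$ is large. There are $2^{(H(p)+o(1))n^2/2}$ of them, and $H(p)$ can be taken arbitrarily close to $4\sigma/3$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have determined asymptotically how many segments, and how many polygon sides, are needed to represent an $n$-vertex graph, both in the worst case and for random graphs. Some natural questions remain. If each obstacle may have $k$ sides, for a fixed $k\ge4$, then our results place the worst-case number of obstacles between $(3/(4k)-o(1))n^2/\log n$ and $(1/4+o(1))n^2/\log n$. Is the smaller constant the right one? Do $O(n^2/\log n)$ obstacles still suffice if they must be single points? Finally, our error terms are additive, so they hide the behaviour of graphs whose density tends quickly to 0 or to 1. What is the largest segment obstacle number in these ranges?

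\end{document}
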